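# Metrizability of Baire groups without condition (D)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gabriyelyan and Kąkol proved that a Baire topological group is metrizable if it has a small base satisfying their condition (D). We replace (D) by two of its consequences: countable o-tightness, and a selection condition that every $\mathfrak G$-base satisfies automatically. In particular, in ZFC, every ccc Baire group with a $\mathfrak G$-base is metrizable. The same holds for bases indexed by $\mathcal K(M)$ or by a basic order, and only the completion needs to be Baire. For ccc Baire uniform spaces, topological homogeneity can replace the group structure. Five examples show the limits of these results.

## 1. Introduction

Groups and uniform spaces are Hausdorff. Neighbourhoods need not be open. We write $\mathfrak b$ for the least size of a subset of $\omega^\omega$ unbounded under eventual domination $\le^*$. For a separable metrizable space $M$, $\mathcal K(M)$ is the set of its compact subsets, ordered by inclusion and given the Vietoris topology.

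For a directed set $P$, a *$P$-base* of a group is a neighbourhood base $(V_p)_{p\in P}$ at $e$ with $V_q\subseteq V_p$ for $p\le q$. A $P$-base of a uniformity is defined likewise. A *$\mathfrak G$-base* is an $\omega^\omega$-base for the pointwise order. A *small base* is a decreasing base indexed by a set $\mathbf M\subseteq\omega^\omega$. It satisfies *condition* (D) if
$$V_\alpha=\bigcup_k\ \bigcap\{V_\beta:\beta\in\mathbf M,\ \beta|k=\alpha|k\}\qquad(\alpha\in\mathbf M).$$

A family $\mathcal N$ of sets containing $e$ is a *$cn$-network* if $\bigcup\{N\in\mathcal N:N\subseteq U\}$ is a neighbourhood of $e$ whenever $U$ is. A group has *countable $cn$-character* if it has a countable $cn$-network. It has the *strong Pytkeev property* if some countable family $\mathcal N$ has the following property: whenever $e\in\overline A\setminus A$, every neighbourhood of $e$ contains some $N\in\mathcal N$ with $N\cap A$ infinite.

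### Known results

Gabriyelyan and Kąkol [GK, Theorem 1.11] showed that countable $cn$-character is equivalent to having a small base with (D). They deduced that the following are equivalent for a Baire group [GK, Theorem 1.12]: metrizability, the strong Pytkeev property, countable $ck$-character, countable $cn$-character, and having a $\mathfrak G$-base with (D). They asked whether (D) can be omitted. Later work gave the following.

* Leiderman, Pestov and Tomita [LPT] found non-metrizable Baire groups with a $\mathfrak G$-base. So some additional hypothesis is necessary.
* Banakh [B] proved that a countably tight space with an $\omega^\omega$-base has the strong Pytkeev property, and that a separable uniform space with an $\omega^\omega$-base has a countable network. So (D) can be omitted for countably tight groups and for separable groups.
* Banakh and Leiderman [BL2, §3] proved, **assuming $\omega_1<\mathfrak b$**, that an $\omega$-narrow uniform space with an $\omega^\omega$-base has a countable network. Groups that are Lindelöf or satisfy the countable chain condition (ccc) are $\omega$-narrow. So under that assumption (D) can be omitted for them.
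* For other index sets, Feng [F] proved metrizability of Fréchet groups with a $\mathcal K(M)$-base, and of precompact groups with a $P$-base when $P$ has *calibre $(\omega_1,\omega)$*. The latter means that every uncountable subset of $P$ has an infinite bounded subset. Todorčević proved the Fréchet result for basic orders (see the introduction of [KMT]).

Banakh and Hryniv [BH] also give a global criterion: a Baire group is metrizable if it is a $\sigma$-space. Our results concern local criteria.

### New results

Tkachenko's *o-tightness* $ot(X)$ [T] is the least infinite cardinal $\kappa$ with the following property: if $\mathcal W$ is a family of open sets and $x\in\overline{\bigcup\mathcal W}$, then $x\in\overline{\bigcup\mathcal W'}$ for some $\mathcal W'\subseteq\mathcal W$ of size at most $\kappa$. It is at most the tightness and at most the cellularity. In particular, ccc spaces have countable o-tightness.

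Write $\liminf_nY_n=\bigcup_m\bigcap_{n\ge m}Y_n$. The index spaces below need not satisfy any separation axiom.

**Definition.** A family $(V_p)_{p\in P}$ of neighbourhoods of a point $x$, indexed by a second countable space $P$, satisfies *condition* (S) if:

> whenever $A_n\subseteq P$ and $\bigcap_n\overline{A_n}\ne\emptyset$, there are $q_n\in A_n$ such that $\liminf_nV_{q_n}$ is a neighbourhood of $x$.

A base $(U_p)_{p\in P}$ of a uniformity satisfies (S) if $(U_p[x])_{p\in P}$ does so for every $x$, with one fixed topology on $P$.

A directed set $P$ is *selective* if it has a second countable topology in which, whenever $\bigcap_n\overline{A_n}\neq\emptyset$, there are $q_n\in A_n$ with a common upper bound.

By Lemma 1 below, (D) implies (S), and every $P$-base with $P$ selective satisfies (S). The orders $\omega^\omega$ and $\mathcal K(M)$, and all basic orders, are selective.

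**Theorem A.** Let $G$ be a topological group.

1. $G$ has countable $cn$-character if and only if $ot(G)=\omega$ and $G$ has a base at $e$ satisfying (S).
2. If $G$ is Baire, then $G$ is metrizable if and only if $ot(G)=\omega$ and $G$ has a base at $e$ satisfying (S).
3. If $G$ has a $P$-base with $P$ selective, then $G$ is metrizable if and only if $ot(G)=\omega$ and the Raikov completion of $G$ is Baire.
4. If $G$ has a $\mathfrak G$-base and $ot(G)<\mathfrak b$, then $G$ has the strong Pytkeev property and a $\mathfrak G$-base satisfying (D). If moreover $G$, or just its Raikov completion, is Baire, then $G$ is metrizable.

Each condition in [GK, Theorem 1.12] implies countable $cn$-character, so (1) and (2) contain its metrization criteria. Part (4) removes the assumption $\omega_1<\mathfrak b$ from the ccc case.

**Theorem B.** Let $X$ be a ccc Baire uniform space.

1. If the uniformity has a base satisfying (S), then $X$ has a countable network and a dense second countable $G_\delta$-subspace.
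2. If the uniformity has a $P$-base with $P$ selective, and $X$ is topologically homogeneous, then $X$ is separable and metrizable.

For example, let $G$ be any group with a $\mathfrak G$-base. Then every ccc Baire subspace of $G$ has a countable network. Also, every ccc Baire coset space $G/H$, with $H$ closed, is metrizable: use the entourages $\{(xH,vxH):x\in G,\ v\in V_\alpha\}$.

**Theorem C.**

1. There is a non-metrizable Baire group with a $\mathfrak G$-base and o-tightness exactly $\mathfrak b$.
2. The Baire group $\mathbb Z^{\mathfrak c}$ has a countable dense subgroup with the strong Pytkeev property.
3. There is a non-separable ccc group with a $\mathcal K(M)$-base and the strong Pytkeev property. A non-separable ccc group with a $\mathfrak G$-base exists if and only if $\omega_1=\mathfrak b$.
4. The statement "every Lindelöf Baire group with a $\mathfrak G$-base is metrizable" is independent of ZFC.
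5. It is consistent that a separable non-metrizable Baire group has a $P$-base with $P$ of calibre $(\omega_1,\omega)$.

By C(1), the bound in A(4) is optimal. By C(2), the $P$-base in A(3) cannot be replaced even by the strong Pytkeev property, although this is possible when the completion is locally compact [BL1]. By C(3), ccc does not imply separability in this setting, and it cannot replace separability in [GK, Theorem 1.6]. By C(4) and C(5), ZFC does not allow "Lindelöf" in place of "ccc", or "calibre $(\omega_1,\omega)$" in place of "selective".

## 2. Condition (S)

A *basic order* [ST] is an ordered separable metric space in which binary joins exist and are continuous, every convergent sequence has a bounded subsequence, and every bounded sequence has a convergent subsequence.

**Lemma 1.**

(a) The orders $\omega^\omega$ and $\mathcal K(M)$, and all basic orders, are selective.

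(b) If $P$ is selective, every $P$-base satisfies (S).

(c) Every small base satisfying (D) satisfies (S).

(d) A group of countable $cn$-character is countably tight and has a base at $e$ satisfying (S).

*Proof.* In (a) and (c), let $p\in\bigcap_n\overline{A_n}$.

(a) In $\omega^\omega$ and in $\mathcal K(M)$ every convergent sequence is bounded. So it suffices to choose $q_n\in A_n$ with $q_n\to p$.

In a basic order, continuity of joins gives points $q_{n,i}\in A_i$, for $i\le n$, such that $r_n=\bigvee_{i\le n}q_{n,i}$ is within $2^{-n}$ of $p$. Take a bounded subsequence $(r_{n_i})_i$. Since $n_i\ge i$, we may put $q_i=q_{n_i,i}$.

(b) If $q_n\le r$ for all $n$, then $V_r\subseteq\liminf_nV_{q_n}$.

(c) Give $\mathbf M$ the subspace topology and choose $q_n\in A_n$ with $q_n|n=p|n$. By (D), $V_p\subseteq\liminf_nV_{q_n}$.

(d) Let $\mathcal N$ be a countable $cn$-network. If $e\in\overline A$, choose a point from each nonempty set $A\cap N$, $N\in\mathcal N$. Every neighbourhood of $e$ contains a chosen point. This proves countable tightness.

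Let $P$ be the set of all neighbourhoods of $e$, each indexed by itself. Give $P$ the topology generated by the sets $\{U:N\subseteq U\}$, $N\in\mathcal N$. Suppose $U\in\bigcap_n\overline{A_n}$, and list the members of $\mathcal N$ contained in $U$ as $N_0,N_1,\dots$, allowing repetitions. Choose $U_n\in A_n$ containing $N_0\cup\dots\cup N_n$. Then $\liminf_nU_n$ contains the neighbourhood $\bigcup_iN_i$. ∎

A base $(V_p)$ at the identity of a group gives the base $U_p=\{(x,y):x^{-1}y\in V_p\}$ of its left uniformity. Since $U_p[x]=xV_p$, condition (S) passes to this base. Replacing $U_p$ by $U_p\cup U_p^{-1}$ preserves (S), monotonicity and being a base. We therefore take all bases to be symmetric.

## 3. The key proposition

Intersections like the sets $D_B$ below are standard in this subject [GK, B, F]. The new step is to surround the points they miss by open sets, no small subfamily of which can accumulate at the base point.

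**Proposition 2.** Let $(U_p)_{p\in P}$ be a base of symmetric entourages of a uniform space $X$. Assume that either

(i) the base satisfies (S) and $ot(X)=\omega$, or

(ii) it is an $\omega^\omega$-base and $ot(X)<\mathfrak b$.

Let $\mathcal B$ be a countable base of nonempty open subsets of $P$, and put $D_B=\bigcap_{q\in B}U_q^2$. Then for all $x\in X$ and $p\in P$ the set
$$V=\bigcup\{D_B[x]:p\in B\in\mathcal B\}$$
is a neighbourhood of $x$.

*Proof.* By Lemma 1, (S) holds in both cases. Fix a decreasing local base $(B_n)$ at $p$ consisting of members of $\mathcal B$. Put $Z=X\setminus V$ and suppose that $x\in\overline Z$.

For $z\in Z$, the set $A_z=\{q:z\notin U_q^2[x]\}$ meets every $B_n$. Hence $p\in\overline{A_z\cap B_n}$ for all $n$. Apply (S) **at $z$** to these sets. We obtain indices $q(z,n)$ and an open set $W_z\ni z$ such that
$$q(z,n)\to p,\qquad z\notin U_{q(z,n)}^2[x]\ \text{ for all }n,\qquad W_z\subseteq\liminf_nU_{q(z,n)}[z].\tag{1}$$
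Choose $Z'\subseteq Z$ with $|Z'|\le ot(X)$ and $x\in\overline{\bigcup_{z\in Z'}W_z}$.

*Claim.* There is a neighbourhood $L$ of $x$ such that, for all $y\in L$ and $z\in Z'$, we have $y\in U_{q(z,n)}[x]$ for infinitely many $n$.

In case (i), list $Z'$ as $z_0,z_1,\dots$, repeating each point infinitely often. Each set $\{q(z_m,n):n\ge m\}$ has $p$ in its closure. By (S) **at $x$**, there are $n_m\ge m$ such that
$$L=\liminf_mU_{q(z_m,n_m)}[x]$$
is a neighbourhood of $x$. This $L$ is as claimed.

In case (ii), let $\beta_z\in\omega^\omega$ bound the convergent sequence $(q(z,n))_n$. Since $|Z'|<\mathfrak b$, there is $\gamma\ge p$ with $\beta_z\le^*\gamma$ for all $z\in Z'$. Fix $z\in Z'$, and choose $k$ such that $\beta_z(i)\le\gamma(i)$ for $i\ge k$. For large $n$ we have $q(z,n)|k=p|k$, and hence $q(z,n)\le\gamma$. So $L=U_\gamma[x]$ is as claimed.

Now pick $z\in Z'$ and $y\in L\cap W_z$. By the Claim and (1), there is $n$ with $y\in U_{q(z,n)}[x]\cap U_{q(z,n)}[z]$. By symmetry, $z\in U_{q(z,n)}^2[x]$. This contradicts (1). ∎

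Every entourage contains some $U_p^2$, and $D_B\subseteq U_p^2$ when $p\in B$. So under (i) or (ii), the countable family $\mathcal D=\{D_B:B\in\mathcal B\}$ of reflexive symmetric relations has the following property:
$$\bigcup\{D[x]:D\in\mathcal D,\ D\subseteq E\}\text{ is a neighbourhood of }x,\text{ for every }x\text{ and every entourage }E.\tag{2}$$

## 4. Proof of Theorem A

For $\omega^\omega$ the next lemma is due to Banakh [B]. The argument also works for $\mathcal K(M)$.

**Lemma 3.** Let $P$ be $\omega^\omega$ or $\mathcal K(M)$. A countably tight group with a $P$-base $(V_p)$ has the strong Pytkeev property.

*Proof.* Let $\mathcal B$ be a countable base of $P$ and put $N_B=\bigcap_{q\in B}V_q$. Suppose $e\in\overline A\setminus A$. We may assume that $A=\{a_n:n\in\omega\}$, listed without repetition. Fix $p$ and a decreasing local base $(B_k)\subseteq\mathcal B$ at $p$. Each $N_{B_k}$ lies in $V_p$.

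Suppose all the sets $A\cap N_{B_k}$ are finite. Then there are $k_n\to\infty$ with $a_n\notin N_{B_{k_n}}$ for all large $n$. For these $n$, choose $q_n\in B_{k_n}$ with $a_n\notin V_{q_n}$. The sequence $(q_n)$ converges, so it has an upper bound $r$. Then $A\cap V_r$ is finite, contradicting $e\in\overline A\setminus A$. ∎

**Proof of A(1).** Necessity is Lemma 1(d). For sufficiency, apply Proposition 2 to the left uniformity. By (2), $\{D[e]:D\in\mathcal D\}$ is a countable $cn$-network.

**Proof of A(2).** Necessity follows from A(1). Conversely, A(1) gives a countable $cn$-network $\mathcal N$, and we finish as in [GK]. Given a neighbourhood $U$ of $e$, choose a closed neighbourhood $V$ with $V^{-1}V\subseteq U$. By the Baire property, some $N\in\mathcal N$ with $N\subseteq V$ is somewhere dense. Then $\overline N^{\,-1}\overline N$ is a neighbourhood of $e$ contained in $U$. There are only countably many such sets, so $G$ is first countable. By the Birkhoff–Kakutani theorem it is metrizable.

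**Proof of A(3).** A metrizable group is countably tight and has a completely metrizable Raikov completion. This gives necessity.

Conversely, the closures of the members of the $P$-base form a $P$-base of the completion $\widehat G$. Let $\mathcal W$ be a family of open subsets of $\widehat G$ with $e\in\overline{\bigcup\mathcal W}$. Since $G$ is dense, $e$ lies in the closure of $\bigcup_{W\in\mathcal W}(W\cap G)$. Since $ot(G)=\omega$, countably many $W$ suffice. By translation, $ot(\widehat G)=\omega$. Lemma 1(b) and A(2) show that $\widehat G$, and hence $G$, is metrizable.

**Proof of A(4).** Proposition 2(ii) and (2) give a countable $cn$-network. So $G$ is countably tight, and it has the strong Pytkeev property by Lemma 3. The metrization statement follows from A(3), because a space with a dense Baire subspace is Baire.

Let $(V_\alpha)$ be a symmetric $\mathfrak G$-base, and put
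$$N_k(\alpha)=\bigcap\{V_\beta^2:\beta|k=\alpha|k\},\qquad O_\alpha=\bigcup_kN_k(\alpha).$$
By Proposition 2, $O_\alpha$ is a neighbourhood of $e$, and $O_\alpha\subseteq V_\alpha^2$.

Suppose $\alpha\le\alpha'$ and $\beta|k=\alpha|k$. Then $\beta'=\max(\beta,\alpha')$ satisfies $\beta'\ge\beta$ and $\beta'|k=\alpha'|k$. Hence $N_k(\alpha')\subseteq N_k(\alpha)$, and $(O_\alpha)$ is a $\mathfrak G$-base. Finally, $\beta|k=\alpha|k$ implies $N_k(\alpha)=N_k(\beta)\subseteq O_\beta$. So $(O_\alpha)$ satisfies (D). ∎

## 5. Proof of Theorem B

Since $X$ is ccc, Proposition 2 provides a family $\mathcal D$ satisfying (2).

**Proof of B(1).** For $D\in\mathcal D$, call a nonempty open set *$D$-small* if it lies in $\overline{D[x]}$ for some $x$. If $D\subseteq E$ for a symmetric entourage $E$, then $\overline{D[x]}\subseteq E^2[x]$. So every $D$-small set $W$ satisfies $W\times W\subseteq E^4$.

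For each $D$, fix a maximal disjoint family $\mathcal W_D$ of $D$-small sets. By ccc it is countable. Choose a point from each member of each $\mathcal W_D$, and let $Q$ be the resulting countable set.

We show that $Q$ is dense. Fix $x$ and a symmetric entourage $E$. By (2) and the Baire property, there is $D\in\mathcal D$ with $D\subseteq E$ and $\operatorname{int}\overline{D[x]}\ne\emptyset$. By maximality, this interior meets some $W\in\mathcal W_D$. Then $W\subseteq E^6[x]$, so $Q$ meets $E^6[x]$.

Next, the closed sets $\overline{D[a]}$, for $D\in\mathcal D$ and $a\in Q$, form a network. Indeed, given $x$ and $E$ as above, (2) yields $D\subseteq E$ and $a\in Q\cap D[x]$. Then $x\in\overline{D[a]}\subseteq E^3[x]$.

Remove from $X$ the boundaries of these countably many closed sets. What remains is a dense $G_\delta$-set $Y$. The interiors of the sets $\overline{D[a]}$ include a local base of $X$ at every point of $Y$. In particular, $Y$ is second countable.

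**Proof of B(2).** By the previous paragraph and homogeneity, $X$ is first countable. Fix $x\in X$, $p\in P$ and a local base $(O_n)$ at $x$. Put $A_n=\{q:O_n\not\subseteq U_q[x]\}$.

Suppose $p\in\bigcap_n\overline{A_n}$. Then there are $q_n\in A_n$ with a common upper bound $r$. For some $n$ we have $O_n\subseteq U_r[x]\subseteq U_{q_n}[x]$, a contradiction.

Therefore some $B\in\mathcal B$ containing $p$ misses some $A_n$. For $D=D_B$, the set $D[x]$ contains $O_n$. Choose $a\in Q\cap D[x]$. Then
$$O_n\subseteq D[x]\subseteq D^2[a]\subseteq D^3[x]\subseteq U_p^6[x].$$
So the interiors of the sets $D^2[a]$, for $D\in\mathcal D$ and $a\in Q$, form a countable base. Urysohn's metrization theorem applies. ∎

## 6. Proof of Theorem C

We use the standard fact that a non-meagre topological group is Baire. Groups of sets carry the operation of symmetric difference, written $+$.

### C(1)

This example is of the linearly ordered type used in [LPT]. Give $G=\mathcal P(\mathfrak b)$ the group topology with basic subgroups $H_\xi=\{a:a\cap\xi=\emptyset\}$, $\xi<\mathfrak b$.

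The cosets of these subgroups are compact in the product topology of $2^{\mathfrak b}$. So every decreasing sequence of cosets has nonempty intersection, and $G$ is Baire. The group is not discrete, and countable intersections of neighbourhoods of zero are neighbourhoods. So it is not metrizable.

Take an unbounded $\le^*$-increasing sequence $(f_\xi)_{\xi<\mathfrak b}$ and put $\varphi(\alpha)=\min\{\xi:f_\xi\not\le^*\alpha\}$. The map $\varphi$ is monotone and $\varphi(f_\xi)>\xi$. Hence $(H_{\varphi(\alpha)})$ is a $\mathfrak G$-base. The character of $G$ is at most $\mathfrak b$, so $ot(G)\le\mathfrak b$. Equality follows from A(4). ∎

### C(2)

Let $\Gamma$ be the free abelian group with basis $(e_{n,m})_{n,m\in\omega}$. Let $\Gamma_n$ be generated by the $e_{k,m}$ with $k<n$. Call $A\subseteq\Gamma\setminus\{0\}$ *thin* if every $A\cap\Gamma_n$ is finite. List the thin sets as $(A_i)_{i<\mathfrak c}$, and fix an independent family $(S_i)_{i<\mathfrak c}$ of subsets of $\omega$.

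There are homomorphisms $f_i:\Gamma\to\mathbb Z$ such that

(a) for each $n$, $f_i(e_{n,m})=1_{S_i}(n)$ for all but finitely many $m$;

(b) $0\notin f_i(A_i)$.

To see this, suppose $f_i$ is defined on $\Gamma_n$. The finite set $F=A_i\cap(\Gamma_{n+1}\setminus\Gamma_n)$ involves only finitely many generators $e_{n,m}$. For $a\in F$, $f_i(a)$ is a nonconstant affine function of the values on these generators. Choose integer values at which none of these functions vanishes. Assign $1_{S_i}(n)$ to the remaining $e_{n,m}$.

The map $f=(f_i):\Gamma\to\mathbb Z^{\mathfrak c}$ is injective, since nonzero singletons are thin. Let $J\subseteq\mathfrak c$ be finite and $j\in J$. Choose $n\in S_j$ outside all $S_i$ with $i\in J\setminus\{j\}$. For large $m$, $f(e_{n,m})|J$ is the $j$th unit vector. Thus $f(\Gamma)$ projects onto every $\mathbb Z^J$, and so it is dense.

In the induced topology on $\Gamma$, the subgroups $K_J=\bigcap_{i\in J}\ker f_i$, for finite $J$, form a base at $0$. By (a), there are only countably many restrictions $f_i|\Gamma_n$. Hence the family of all sets $K_J\cap\Gamma_n$ is countable.

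Let $0\in\overline A\setminus A$ and fix $J$. If every $A\cap K_J\cap\Gamma_n$ were finite, then $A\cap K_J=A_i$ for some $i$. By (b), $K_{J\cup\{i\}}$ would miss $A$, which is impossible. So this countable family witnesses the strong Pytkeev property. ∎

### C(3)

Let $M$ be separable metrizable, and let $X\subseteq M$ be an uncountable set meeting every compact subset of $M$ in a countable set. In ZFC we can take $X=M$ to be a Bernstein set. If $\omega_1=\mathfrak b$, we can take $M=\omega^\omega$ and let $X$ be an unbounded $\le^*$-increasing $\omega_1$-sequence.

Let $G$ be the group of finite subsets of $X$, with the $\mathcal K(M)$-base $H_K=\{a:a\cap K=\emptyset\}$. When $M=\omega^\omega$, the compact sets $\{\beta:\beta\le\alpha\}$ give a $\mathfrak G$-base.

The group is not separable. If $Q\subseteq G$ is countable and $x\in X\setminus\bigcup Q$, then the nonempty open set $\{a:x\in a\}$ misses $Q$.

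To prove ccc, consider cosets $a_\xi+H_{K_\xi}$, $\xi<\omega_1$. Shrinking them, we may assume $a_\xi\subseteq K_\xi$. Passing to an uncountable subfamily, we may assume that the $a_\xi$ form a $\Delta$-system with root $r$. The sets $b_\xi=a_\xi\setminus r$ are pairwise disjoint, and each $K_\xi\cap X$ is countable. So we may also assume that $b_\eta\cap K_\xi=\emptyset$ whenever $\xi<\eta$.

Since $\mathcal K(M)$ is second countable, there is $\zeta$ such that every neighbourhood of $K_\zeta$ contains $K_\xi$ for uncountably many $\xi$. Put $\eta=\zeta+1$. The set $\{K:K\cap b_\eta=\emptyset\}$ is a neighbourhood of $K_\zeta$, so it contains some $K_\xi$ with $\xi>\eta$. We also have $b_\xi\cap K_\eta=\emptyset$. Hence $a_\xi\cup a_\eta$ belongs to both the $\xi$th and the $\eta$th coset.

Thus $G$ is ccc. By A(1), Lemma 1 and Lemma 3, it has the strong Pytkeev property. Finally, if $\omega_1<\mathfrak b$, every ccc group with a $\mathfrak G$-base is separable by the theorem of [BL2] quoted in §1. ∎

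### C(4)

If $\omega_1<\mathfrak b$, the statement holds by [BL2] and [GK]. Assume Jensen's principle $\diamondsuit$, so that $\mathfrak b=\omega_1$. It suffices to construct a Lindelöf Baire subgroup of the group in C(1) that contains all finite sets. Such a subgroup has a $\mathfrak G$-base and is non-metrizable for the same reason as before.

For each countable limit ordinal $\delta>0$ we choose a cofinal set $g_\delta\subseteq\delta$. For limit $\delta\le\omega_1$, let $G_\delta$ be generated by the finite subsets of $\delta$ and the sets $g_\varepsilon$ with $\varepsilon<\delta$. We require that
$$g_\delta\cap\xi\in G_\delta\qquad(\xi<\delta).\tag{3}$$
Then each $G_\delta$ is closed under the maps $a\mapsto a\cap\xi$.

Put $G=G_{\omega_1}$, with basic open sets $[a,\xi]=\{b\in G:b\cap\xi=a\cap\xi\}$. A sum of a finite set and one or more distinct sets $g_\varepsilon$ is unbounded below the largest $\varepsilon$ involved. Consequently, for countable limit $\delta$,
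$$\{a\cap\delta:a\in G\}=G_\delta\cup(g_\delta+G_\delta),\tag{4}$$
and this set is countable.

A *condition* is a pair $(a,\xi)$ with $a\in G$ and $a\subseteq\xi<\omega_1$. It is extended by $(b,\eta)$ if $\eta\ge\xi$ and $b\cap\xi=a$. Let $C_\delta$ be the set of conditions in $G_\delta\times\delta$.

Code each element of $G$ by its finite part and the indices of its generators $g_\varepsilon$. These codes are available before the construction. So $\diamondsuit$ supplies, at stage $\delta$, sets $R_{\delta,n}\subseteq C_\delta$ with the following property: for every sequence $(R_n)$ of sets of conditions, stationarily many $\delta$ satisfy $R_n\cap C_\delta=R_{\delta,n}$ for all $n$.

*Stage $\delta$.* If some $R_{\delta,n}$ is not dense in the poset $C_\delta$, let $g_\delta$ be any cofinal subset of order type $\omega$. Otherwise, build a sequence of successive extensions $(a_j,\xi_j)$ in $C_\delta$ such that $g_\delta=\bigcup_ja_j$ is cofinal in $\delta$ and
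$$\text{for all }h\in G_\delta\text{ and }n\text{ there is }j\text{ with }h\subseteq\xi_j\text{ and }(a_j+h,\xi_j)\in R_{\delta,n}.\tag{5}$$
There are only countably many requirements. To meet the one for $(h,n)$, extend the current condition to some $(a,\xi)$ with $h\subseteq\xi$. Then extend $(a+h,\xi)$ to $(b,\eta)\in R_{\delta,n}$, and continue with $(b+h,\eta)$. Cofinality is arranged by adding single points. In both cases (3) holds.

*Verification.* Let $\mathcal U_n$, $n\in\omega$, be families of open sets, each with dense union. Let $R_n$ consist of the conditions $(a,\xi)$ for which $[a,\xi]$ lies in a member of $\mathcal U_n$. Each $R_n$ is dense among the conditions. So for a club of $\delta$, every $R_n\cap C_\delta$ is dense in $C_\delta$. Choose such a $\delta$ at which the sequence is guessed. By (5), for all $h\in G_\delta$ and all $n$, the set $[g_\delta+h,\delta]$ lies in a member of $\mathcal U_n$.

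In particular, $g_\delta\in\bigcap_n\bigcup\mathcal U_n$. So $G$ is non-meagre, and hence Baire.

Now let every $\mathcal U_n$ equal a given open cover $\mathcal U$. For a club of $\delta$, each $h\in G_\delta$ has a neighbourhood $[h,\xi]$ with $\xi<\delta$ inside a member of $\mathcal U$. Choose $\delta$ as above in this club too. By (4), $\{[a,\delta]:a\in G\}$ is a countable cover refining $\mathcal U$. So $G$ is Lindelöf. ∎

### C(5)

Start with a model of $\mathrm{MA}+\neg\mathrm{CH}$. Fix a $\subseteq^*$-increasing sequence $(T_\xi)_{\xi<\omega_1}$ of subsets of $\omega$ with each $T_{\xi+1}\setminus T_\xi$ infinite. Add one Cohen real $c\subseteq\omega$. By Roitman's theorem [R], Martin's axiom for $\sigma$-centred posets holds in the extension, and $\mathfrak c>\omega_1$ there.

Put $A_\xi=T_\xi\cap c$. This is the Cohen-real construction of a Suslin tower; see [BC]. Let $P$ be the ideal generated by the $A_\xi$ and the finite sets, ordered by inclusion. By genericity each $A_{\xi+1}\setminus A_\xi$ is infinite, so $P$ has no countable cofinal subset.

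*Calibre.* Cohen forcing is countable, so every uncountable $\Xi\subseteq\omega_1$ contains an uncountable ground-model set $\Xi_0$. Given a Cohen condition $s\in2^n$, choose $\xi<\eta$ in $\Xi_0$ with $T_\xi\cap n=T_\eta\cap n$. Extending $s$ by zeros past the finite set $T_\xi\setminus T_\eta$ forces $A_\xi\subseteq A_\eta$. Thus every uncountable $\Xi$ contains $\xi<\eta$ with $A_\xi\subseteq A_\eta$.

By the Erdős–Rado relation $\omega_1\to(\omega_1,\omega+1)^2$, every uncountable $\Xi$ therefore indexes an increasing chain of type $\omega+1$. Each member of $P$ lies in some $A_\xi\cup n$. Given uncountably many members, we may assume that $n$ is the same for all. Either infinitely many share one $\xi$, or uncountably many $\xi$ occur. In both cases infinitely many of them have a common upper bound. So $P$ has calibre $(\omega_1,\omega)$.

*The group.* Let
$$G=\{x\subseteq\omega:x\cap A\text{ is finite for all }A\in P\},$$
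with the $P$-base $H_A=\{x\in G:x\cap A=\emptyset\}$. The finite sets are dense in $G$. Since $H_A\subseteq H_B$ if and only if $B\subseteq A$, the group is not metrizable.

The basic open sets are $[s,A]=\{x\in G:x\cap A=s\}$, where $A\in P$ and $s\subseteq A$ is finite. By separability, they form a $\sigma$-centred poset under inclusion. Given dense open sets $W_n$, Martin's axiom gives a filter $\mathcal F$ in this poset that contains a subset of each $W_n$ and, for each $\xi$, some $[s,A]$ with $A\supseteq A_\xi$.

Put $x=\bigcup\{s:[s,A]\in\mathcal F\}$. Since members of $\mathcal F$ intersect pairwise, $x\cap A=s$ for every $[s,A]\in\mathcal F$. Hence $x\in G$ and $x\in\bigcap_nW_n$. So $G$ is non-meagre, and therefore Baire. ∎

We do not know whether $\omega_1=\mathfrak b$ suffices for the example in C(4), or whether an example as in C(5) exists in ZFC.
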